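\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Pb{{\mathbb P}}
\def\ib{{\mathbf i}}
\def\eb{\mathrm{e}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\mult{\mathrm{mult}}
\def\Bim{\mathrm{Bim}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\IM{\mathrm{Im}}
\def\RE{\mathrm{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\begin{document}

\title[Complex tori and conjugate translations]
{Complex tori, conjugate translations and the Jordan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E07; 14K25, 32J18}
\keywords{complex tori, theta functions, Jordan property}

\begin{abstract}
We give a short proof of Zarhin's theorem that $\Bim(X\times\C\Pb^1)$ is
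{\sl not} Jordan when $X$ is a complex torus of positive algebraic dimension.
For every large prime $p$, a translation and a conjugate of another
translation generate a noncommutative subgroup of order $p^3$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{sect}
Following V.L. Popov \cite{Popov}, we call a group {\sl Jordan} if its finite
subgroups have commutative normal subgroups of uniformly bounded index. In a
noncommutative finite $p$-group every commutative subgroup is proper, and so
has index at least $p$. Hence a group that contains noncommutative finite
$p$-groups for infinitely many primes $p$ is not Jordan.

The bimeromorphic automorphisms of a compact connected complex manifold $Z$
form a group $\Bim(Z)$. Answering a question of Popov, Yu.G. Zarhin
\cite{Z14} showed that $\Bim(X\times\C\Pb^1)$ is not Jordan for every abelian
variety $X\ne 0$. In \cite{Z19} he extended this to complex tori of
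{\sl positive algebraic dimension}, that is, to those that carry a nonconstant
meromorphic function. Both proofs go through the theta groups of D. Mumford
\cite{Mumford66}. So do the unified treatment by T. Bandman and Zarhin
\cite{BZ} and the recent account of the algebraic case by E. Yasinsky
\cite[Sect. 2]{Yasinsky}.

Our purpose is to give a direct proof of the main result of \cite{Z19}
(Theorem 1.9 there), in the following form.
\end{sect}

\begin{thm}\label{main}
If a complex torus $X$ has positive algebraic dimension, then
$\Bim(X\times\C\Pb^1)$ contains a noncommutative subgroup of order $p^3$ for
every sufficiently large prime $p$. In particular, it is not Jordan.
\end{thm}

The same computation gives both of Zarhin's generalizations
\cite[Theorems 1.10 and 1.12]{Z19}. For a holomorphic line bundle $\FF$ on
$X$, put $Y_{\FF}=\Pb(\FF\oplus\mathbf 1_X)$, where $\mathbf 1_X$ is the
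trivial line bundle.

\begin{thm}\label{main2}
Suppose that $\psi:X\to A$ is a surjective homomorphism of complex tori and
$A\ne0$ is an abelian variety. If $\FF\cong\psi^*\MM\otimes\FF_0$, where $\MM$
is a holomorphic line bundle on $A$ and $\FF_0\in\Pic^0(X)$, then
$\Bim(Y_{\FF})$ is not Jordan.
\end{thm}

\begin{thm}\label{main3}
Suppose that $X_0$ is a subtorus of a complex torus $X$, that $A=X/X_0$ is a
nonzero abelian variety, and that $\Hom(X_0,A)=\{0\}$. If $\FF$ is a
holomorphic line bundle on $X$ with $\FF|_{X_0}\in\Pic^0(X_0)$, then
$\Bim(Y_{\FF})$ is not Jordan.
\end{thm}

\begin{sect}
The idea is to take the translations by two points $a,b\in X$ of order $p$,
keep the first, and conjugate the second by a map $(z,t)\mapsto(z,h(z)t)$.
Whatever the meromorphic function $h\not\equiv0$ is, we get two elements of
order $p$. Their commutator multiplies $t$ by a translate of
$$\frac{h(z+a+b)\,h(z)}{h(z+a)\,h(z+b)}.$$
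So it suffices to find one function $h$ for which this ratio is a constant
other than $1$, and a telescoping product does this.

This replaces the following steps of \cite{Z19}: passing to an abelian
quotient of $X$, determining the translations that preserve a line bundle,
proving nondegeneracy of the commutator pairing, bounding isotropic subgroups,
lifting finite groups to theta groups, and comparing different
$\C\Pb^1$-bundles. The only fact about tori needed for Theorem \ref{main} is
that an effective divisor is cut out by a theta function.

The use of finite Heisenberg groups of maps $(z,t)\mapsto(z+y,f(z)t)$ is due to
Zarhin \cite{Z14}, and our groups can be recognized afterwards as subgroups of
his (Remark \ref{compare}). Explicit actions of such groups on line bundles
over tori appear, for example, in \cite[Sect. 4]{Szabo}. Forming periodic
functions from products of translates of a theta function is classical. Our
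contribution is the choice of generators, which makes the theory of theta
groups unnecessary. We do not reprove the results of \cite{Z19} on the theta
groups themselves, such as their exact Jordan constants.
\end{sect}

Section \ref{prel} recalls theta functions, and Section \ref{proofmain}
contains the proof of Theorem \ref{main}. Theorems \ref{main2} and \ref{main3}
are deduced in Section \ref{bundles}. Section \ref{direct} is optional: it
constructs the required theta function without the Appell--Humbert theorem.

\section{Preliminaries}\label{prel}

\begin{sect}\label{AH}
Write $X=V/L$, where $V\cong\C^g$ and $L\subset V$ is a lattice of rank $2g$.
We identify functions on $X$ with $L$-periodic functions on $V$. Hermitian
forms are linear in the first argument.

Let $H$ be a Hermitian form on $V$ such that $E=\IM(H)$ takes integer values
on $L\times L$, and let $\alpha:L\to\mathrm U(1)$ satisfy
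\begin{equation}\label{semichar}
\alpha(\lambda+\lambda')=(-1)^{E(\lambda,\lambda')}
\alpha(\lambda)\alpha(\lambda')\quad\forall\lambda,\lambda'\in L.
\end{equation}
The quotient of $V\times\C$ by the maps
$$(z,t)\mapsto\left(z+\lambda,\
\alpha(\lambda)\,\eb^{\pi H(z,\lambda)+\frac{\pi}{2}H(\lambda,\lambda)}\,t
\right),\quad\lambda\in L,$$
is a line bundle $\LL(H,\alpha)$ on $X$. The {\sl Appell--Humbert theorem}
\cite[Sect. 2]{Mumford} states that each holomorphic line bundle on $X$ is
isomorphic to $\LL(H,\alpha)$ for exactly one such pair $(H,\alpha)$. The
classes with $H=0$ make up $\Pic^0(X)$.
\end{sect}

\begin{lem}\label{theta}
Let $D\ne0$ be an effective divisor on $X$. Then its preimage in $V$ is the
divisor of an entire function $\theta\not\equiv0$ that satisfies
\begin{equation}\label{quasi}
\theta(z+\lambda)=c_\lambda\,\eb^{\pi H(z,\lambda)}\,\theta(z)
\quad\forall z\in V,\ \lambda\in L
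\end{equation}
for some Hermitian form $H\ne0$ and some constants $c_\lambda\in\C^*$.
\end{lem}

\begin{proof}
The line bundle $\mathcal O_X(D)\cong\LL(H,\alpha)$ has a holomorphic section
with divisor $D$. It lifts to an entire function $\theta\not\equiv 0$
satisfying \eqref{quasi} with
$c_\lambda=\alpha(\lambda)\eb^{\frac{\pi}{2}H(\lambda,\lambda)}$. If $H=0$
then $|\theta|$ is periodic, so $\theta$ is constant by Liouville's theorem.
This contradicts $D\ne0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{sect}\label{setup}
Let $X$ have positive algebraic dimension. The polar divisor $D$ of a
nonconstant meromorphic function on $X$ is nonzero, so Lemma \ref{theta} gives
us $\theta$ and $H\ne0$. Since $H(\ib u,v)=\ib H(u,v)$, the $\R$-bilinear form
$E=\IM(H)$ is nonzero too. As $L$ spans $V$ over $\R$, we can fix $l,m\in L$
with $E(m,l)\ne0$.

Let $p=2k+1$ be any odd prime greater than $|E(m,l)|$. Put
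$$a=\frac lp,\qquad b=\frac mp,\qquad \zeta=\eb^{2\pi\ib E(m,l)/p}\ne1,$$
$$P(z)=\prod_{j=-k}^{k}\theta(z+ja),\qquad
Q(z)=\prod_{j=-k}^{k}\theta(z+jb),\qquad h=\frac PQ.$$
\end{sect}

\begin{lem}\label{key}
The nonzero meromorphic function $h$ is $L$-periodic, and
\begin{equation}\label{identity}
\frac{h(z+a+b)\,h(z)}{h(z+a)\,h(z+b)}=\zeta.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda\in L$. Since $\sum_{j=-k}^k j=0$, formula \eqref{quasi} shows
that the shift $z\mapsto z+\lambda$ multiplies both $P$ and $Q$ by
$c_\lambda^p\,\eb^{\pi pH(z,\lambda)}$. Hence $h$ is periodic.

Next, $(k+1)a=-ka+l$, so cancelling common factors gives
\begin{equation}\label{telescope}
\frac{P(z+a)}{P(z)}=\frac{\theta(z-ka+l)}{\theta(z-ka)}
=c_l\,\eb^{\pi H(z-ka,\,l)}.
\end{equation}
Replacing $z$ by $z+b$ multiplies the right-hand side by $\eb^{\pi H(b,l)}$.
This is the first of the two equalities
$$\frac{P(z+a+b)\,P(z)}{P(z+a)\,P(z+b)}=\eb^{\pi H(m,l)/p},\qquad
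\frac{Q(z+a+b)\,Q(z)}{Q(z+a)\,Q(z+b)}=\eb^{\pi H(l,m)/p},$$
and the second follows by interchanging $l$ and $m$. Their quotient is
\eqref{identity}, because $H(m,l)-H(l,m)=2\ib E(m,l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the following elements of $\Bim(X\times\C\Pb^1)$:
$$T_a(z,t)=(z+a,t),\qquad T_b(z,t)=(z+b,t),\qquad
\mult(f)(z,t)=(z,f(z)t),$$
where $f$ is any nonzero meromorphic function on $X$. Put
$$\sigma=T_a,\qquad \tau=\mult(h)\,T_b\,\mult(h)^{-1},\qquad
\mu=\mult(\zeta).$$
Since $pa,pb\in L$, we have $\sigma^p=\tau^p=1$. The element $\mu\ne1$
commutes with $\sigma$ and $\tau$. Moreover,
$$\sigma\tau(z,t)=\left(z+a+b,\ \frac{h(z+b)}{h(z)}\,t\right),$$
$$\tau\sigma(z,t)=\left(z+a+b,\ \frac{h(z+a+b)}{h(z+a)}\,t\right).$$
By \eqref{identity}, $\tau\sigma=\mu\sigma\tau$. Raising
$\tau\sigma\tau^{-1}=\mu\sigma$ to the $p$th power, we get $\mu^p=1$.

Thus $G=\langle\sigma,\tau\rangle$ has the central subgroup
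$\langle\mu\rangle$ of order $p$, and $G/\langle\mu\rangle$ is generated by
two commuting elements whose $p$th powers are trivial. Therefore $G$ is finite
and its order divides $p^3$. Since $\sigma\tau\ne\tau\sigma$, it is
noncommutative, so its order is exactly $p^3$. Every commutative subgroup of
$G$ has index at least $p$. As $p$ may be arbitrarily large,
$\Bim(X\times\C\Pb^1)$ is not Jordan.
\end{proof}

\begin{ex}
Any effective divisor $D\ne0$ may be used in \ref{setup}. Let $X=\C/L$ be an
elliptic curve, $D$ its origin, and $l,m$ a basis of $L$. Comparing divisors,
we see that, up to a constant factor,
$$h(z)=\prod_{j=1}^{k}\frac{\wp(z)-\wp(ja)}{\wp(z)-\wp(jb)},$$
where $\wp$ is the Weierstrass function of $L$.
\end{ex}

\begin{rem}\label{compare}
In classical terms, the periodicity of $h$ is a case of the theorem of the
square, and $\zeta$ is a value of the Weil pairing. The substitution
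$s=P(z)/t$ turns $\sigma$ and $\tau$ into
$$(z,s)\mapsto\left(z+a,\ \frac{P(z+a)}{P(z)}\,s\right),\qquad
(z,s)\mapsto\left(z+b,\ \frac{Q(z+b)}{Q(z)}\,s\right).$$
By \eqref{telescope} and its analogue for $Q$, both multipliers are
holomorphic and nowhere zero. This embeds $G$ into the theta group of
$\mathcal O_X(pD)$.
\end{rem}

\section{Other $\C\Pb^1$-bundles over complex tori}\label{bundles}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $A$ is projective and $A\ne0$, it has a nonconstant meromorphic
function, and $\MM$ has a nonzero meromorphic section. Pulling both back by
the surjection $\psi$, we find that $X$ has positive algebraic dimension and
that $\psi^*\MM$ has a nonzero meromorphic section $s$. Multiplication by $s$
on the first summand of $\FF_0\oplus\mathbf 1_X$ defines a bimeromorphic map
from $Y_{\FF_0}$ to $Y_{\FF}$. So we may assume that
$\FF=\FF_0=\LL(0,\alpha)$. Then $Y_{\FF}$ is the quotient of $V\times\C\Pb^1$
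by the maps
\begin{equation}\label{flat}
(z,t)\mapsto(z+\lambda,\ \alpha(\lambda)t),\quad\lambda\in L.
\end{equation}

Keep the notation of \ref{setup}. Choose $\xi,\eta\in\C^*$ with
$\xi^p=\alpha(l)$ and $\eta^p=\alpha(m)$, and now put
$$T_a(z,t)=(z+a,\xi t),\qquad T_b(z,t)=(z+b,\eta t).$$
These maps, as well as $\mult(h)$ and $\mult(\zeta)$, commute with the maps
\eqref{flat} and so define elements of $\Bim(Y_{\FF})$. The powers $T_a^p$ and
$T_b^p$ are the maps \eqref{flat} for $\lambda=l$ and $\lambda=m$, hence act
trivially on $Y_{\FF}$. Define $\sigma,\tau,\mu$ as in the proof of Theorem
\ref{main}. In the formulas for $\sigma\tau$ and $\tau\sigma$ the second
coordinates acquire the same factor $\xi\eta$. Therefore
$\tau\sigma=\mu\sigma\tau$ still holds, and the rest of that proof applies
without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
As in \cite{Z19}, we check that $\FF$ satisfies the hypothesis of Theorem
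\ref{main2} for the projection $\psi:X\to A$. Write $X_0=U/(U\cap L)$ with a
complex subspace $U\subset V$. Let $q:V\to W=V/U$ be the projection and
$\Gamma=q(L)$, so that $A=W/\Gamma$. Fix a polarization of $A$, that is, a
positive definite Hermitian form $H_A$ on $W$ whose imaginary part $E_A$ is
integral on $\Gamma$. Let $d\ne0$ be the determinant of $E_A$ in a basis
$\{\gamma_i\}$ of $\Gamma$.

Write $\FF\cong\LL(H,\alpha)$. By the construction in \ref{AH}, pulling back
such a bundle along a homomorphism of tori amounts to pulling back $H$ and
$\alpha$. Thus the assumption on $\FF|_{X_0}$ means that $H(U,U)=0$. Since
$H_A$ is nondegenerate, there is a $\C$-linear map $\phi:U\to W$ with
$$H(u,v)=H_A(\phi(u),q(v))\quad\forall u\in U,\ v\in V.$$
If $u\in U\cap L$ then $E_A(\phi(u),\Gamma)\subset\Z$, whence
$d\cdot\phi(u)\in\Gamma$ by Cramer's rule. So $d\cdot\phi$ induces a
homomorphism $X_0\to A$, which is zero by assumption. Then the vector space
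$\phi(U)$ lies in $\Gamma$, so $\phi=0$ and $H(U,V)=0$.

Consequently $H$ is the pullback of a Hermitian form $H'$ on $W$, whose
imaginary part $E'$ is integral on $\Gamma$. The map
$$\beta\Bigl(\sum_i n_i\gamma_i\Bigr)
=(-1)^{\sum_{i<j}n_in_jE'(\gamma_i,\gamma_j)}\qquad(n_i\in\Z)$$
satisfies \eqref{semichar} for $\Gamma$ and $E'$. Hence
$$\FF\cong\psi^*\LL(H',\beta)\otimes\LL\bigl(0,\alpha/(\beta\circ q)\bigr),$$
and Theorem \ref{main2} applies.
\end{proof}

\section{Divisors and theta functions}\label{direct}

The proof of Theorem \ref{main} uses the Appell--Humbert theorem only through
Lemma \ref{theta}. To show how little lies behind that lemma, we recall a
version of the classical argument of Poincar\'e and Weil \cite{Weil}. It needs
two standard facts about $\C^g$. First, every effective divisor on $\C^g$ is
the divisor of an entire function (the second Cousin problem,
\cite[Sect. 5.5]{Hormander}). Second, a real distribution on $\C^g$ that is
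killed by all the operators
$\partial_i\bar\partial_j=\partial^2/\partial z_i\partial\bar z_j$ is the real
part of an entire function, since by Weyl's lemma it is a smooth pluriharmonic
function.

\begin{proof}[Second proof of Lemma \ref{theta}]
Let $F$ be an entire function whose divisor is the preimage of $D$, and
consider the locally integrable function $u=\log|F|$. For $\lambda\in L$ the
quotient $F(z+\lambda)/F(z)$ is entire and has no zeros. Hence the
distributions $\partial_i\bar\partial_ju$ are periodic, and so is the
Laplacian $\Delta u$. Dividing the nonconstant terms of the Fourier series of
$\Delta u$ by the corresponding eigenvalues of $\Delta$, we get a real
periodic distribution $v$ such that $\Delta(u-v)$ is constant.

Each $\partial_i\bar\partial_j(u-v)$ is now periodic and harmonic, hence equal
to a constant $\frac{\pi}{2}H_{ij}$. As $u-v$ is real, the form
$H(z,w)=\sum H_{ij}z_i\bar w_j$ is Hermitian. By the second fact above,
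$u-v-\frac{\pi}{2}H(z,z)=\RE(\Phi)$ for an entire function $\Phi$. Put
$\theta=F\eb^{-\Phi}$. Then $\log|\theta|-\frac{\pi}{2}H(z,z)=v$, so the
continuous function $|\theta(z)|\,\eb^{-\frac{\pi}{2}H(z,z)}$ is periodic.
This says that the entire function
$\eb^{-\pi H(z,\lambda)}\theta(z+\lambda)/\theta(z)$ has constant modulus
$\eb^{\frac{\pi}{2}H(\lambda,\lambda)}$. It is therefore a nonzero constant,
which proves \eqref{quasi}. Finally, $H=0$ would make $|\theta|$ periodic and
$\theta$ constant, contrary to $D\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} T. Bandman, Yu.G. Zarhin,
{\sl Automorphism groups of $\Pb^1$-bundles over a non-uniruled base}.
Russian Math. Surveys {\bf 78} (2023); arXiv:2103.07015.

\bibitem{Hormander} L. H\"ormander,
An Introduction to Complex Analysis in Several Variables, 3rd edition.
North-Holland, Amsterdam, 1990.

\bibitem{Mumford66} D. Mumford,
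{\sl On the equations defining abelian varieties}. I.
Invent. Math. {\bf 1} (1966), 287--354.

\bibitem{Mumford} D. Mumford,
Abelian Varieties, 2nd edition. Oxford University Press, London, 1974.

\bibitem{Popov} V.L. Popov,
{\sl On the Makar-Limanov, Derksen invariants, and finite automorphism groups
of algebraic varieties}. In: Affine Algebraic Geometry, CRM Proc. Lecture
Notes {\bf 54}, Amer. Math. Soc., Providence, RI, 2011, 289--311.

\bibitem{Szabo} D.R. Szab\'o,
{\sl Special $p$-groups acting on compact manifolds}. arXiv:1901.07319.

\bibitem{Weil} A. Weil,
{\sl Th\'eor\`emes fondamentaux de la th\'eorie des fonctions th\^eta
(d'apr\`es des m\'emoires de Poincar\'e et Frobenius)}.
S\'eminaire Bourbaki, Expos\'e 16 (1949).

\bibitem{Yasinsky} E. Yasinsky,
{\sl The Jordan property and Galois descent}. arXiv:2612.48854.

\bibitem{Z14} Yu.G. Zarhin,
{\sl Theta groups and products of abelian and rational varieties}.
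Proc. Edinburgh Math. Soc. {\bf 57} (2014), 299--304; arXiv:1006.1112.

\bibitem{Z19} Yu.G. Zarhin,
{\sl Complex tori, theta groups and their Jordan properties}.
Proc. Steklov Inst. Math. {\bf 307} (2019); arXiv:1902.06184.
Theorem numbers refer to the arXiv text.

\end{thebibliography}

\end{document}
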